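\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}

\title{A criterion for the Weyl asymptotics of the approximation numbers of Hardy-type operators on trees.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Tf(x)=v(x)\int_a^xu(t)f(t)\,dt$ act in $L^p(\G)$, where $\G$ is a tree and $1<p<\infty$. Evans, Harris and Lang gave sufficient conditions for the formula
\[
(*)\qquad \lim_{n\to\infty}na_n(T)=\alpha_p\int_\G|uv|\,dt .
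\]
We give a condition which is necessary and sufficient, on every tree and for every such $p$. It is stated in terms of an explicit family of numbers $\tau_Q$ formed from integrals of $|u|^{p'}$ and $|v|^p$. When $(*)$ fails, these numbers determine the excess of $\limsup na_n(T)$ over the right-hand side, up to factors depending only on $p$. We also prove that $\{a_n(T)\}$ and $\{\tau_Q\}$ have equivalent quasi-norms in every Lorentz space $l^{q,r}$, $0<q<\infty$, with no restriction on the branching of $\G$.
\end{abstract}

\section{Introduction.}

Evans, Harris and Lang \cite{EHL} studied the operator
\begin{equation}\label{T}
Tf(x)=v(x)\int_a^xu(t)f(t)\,dt
\end{equation}
in $L^p(\G)$, where $\G$ is a tree with root $a$, $u\in L^{p'}_{\rm loc}(\G)$ and $v\in L^p(\G)$. For $1<p<\infty$ they obtained the Weyl-type formula
\begin{equation}\label{weyl}
\lim_{n\to\infty}na_n(T)=\alpha_p\int_\G|uv|\,dt
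\end{equation}
for its approximation numbers. Here $\alpha_p$ is the norm of $f\mapsto\int_0^xf$ as a map from $L^p(0,1)$ to $L^p(0,1)$ modulo constants. They proved (\ref{weyl}) when $u\in L^{p'}(\G)$ and, in their main result \cite[Theorem 6.4]{EHL}, when
\begin{equation}\label{ehl}
\sum_{k,i}B_{k,i}^{1/p'}\,2^{k/p}\|v\|_{L^p(Z_{k,i})}<\infty .
\end{equation}
The $Z_{k,i}$ are the components of the closure of $\{2^{kp'/p}\le U<2^{(k+1)p'/p}\}$, where $U(x)=\int_a^x|u|^{p'}$, and $B_{k,i}$ counts the ends of $Z_{k,i}$ other than its root. They also gave upper bounds for the $l^q$ and weak-$l^q$ norms of $\{a_n(T)\}$, $q>1$. Their $l^q$ bounds are two-sided if $q\le p$ and the $B_{k,i}$ are bounded.

For $p=2$, (\ref{weyl}) had been proved under other sufficient conditions on the half-line \cite{NeS,EEH} and on trees \cite{NS2}. Solomyak \cite{S1} later found the sharp bound $a_n(T)\le\|u\|_{p'}\|v\|_p/n$ and treated compact graphs, and Lifshits and Linde \cite{LL} studied maps from $L^p$ to $L^q$ on the half-line. The work closest to ours is that of Naimark and Solomyak \cite{NS1}. For the half-line, with $p=2$ and $u=1$, they showed that (\ref{weyl}) can fail, and they gave criteria both for (\ref{weyl}) and for $a_n(T)=O(1/n)$. Already the latter criterion involves the eigenvalue counting functions of infinitely many auxiliary problems; see \cite[Section 3]{S2}. We know of no earlier criterion for general trees, nor of one for $p\ne2$ on the half-line.

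In this paper we characterize the validity of (\ref{weyl}) directly in terms of $u$ and $v$. Let $m(x)$ be the integral of $|v|^p$ over the part of $\G$ lying beyond $x$. For $h=2^k$, $k\in\mathbb Z$, call the connected components $Q$ of the sets $\{jh<m\le(j+1)h\}$, $j=1,2,\dots$, the \emph{cells of size $h$}. Put
\begin{equation}\label{D}
\tau_Q=h^{1/p}\|u\|_{L^{p'}(Q)},\qquad
D=\lim_{\delta\to0}\ \sup_{\eps>0}\ \eps\,\#\big\{Q\subset\{m\le\delta\}:\tau_Q>\eps\big\},
\end{equation}
where cells of all sizes are counted. The main result, Theorem \ref{main}, states that
\[
\text{(\ref{weyl}) \emph{holds with a finite limit if and only if} }D=0,
\]
and that in all cases
\[
\alpha_p\int_\G|uv|\,dt+c_pD\le\limsup_{n\to\infty}na_n(T)\le\alpha_p\int_\G|uv|\,dt+C_pD,
\]
with positive constants depending only on $p$. Theorem \ref{lorentz} shows that $\{a_n(T)\}$ and $\{\tau_Q\}$ have equivalent $l^q$ and weak-$l^q$ quasi-norms for all $0<q<\infty$, on any tree. In Section 6 we also recover the sufficiency of (\ref{ehl}), and give examples which the conditions of \cite{EHL} do not reach.

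No branching numbers appear because cells, unlike the sets $Z_{k,i}$, cannot branch. This is the observation behind the heavy-path decomposition of Sleator and Tarjan \cite{ST}. The function $m$ is familiar from the mass--energy criterion for boundedness; see \cite{ACLM}. Our other tool is an exact formula for the number of $a_n(T)$ exceeding $\eps$, proved in Section 3. The only result on approximation numbers which we take from \cite{EHL} is Theorem \ref{local} below.

\section{Preliminaries.}

As in \cite{EH,EHL}, $\G$ is a connected graph without cycles, with vertices of finite degree and with non-degenerate closed segments as edges. It carries the path metric and Lebesgue measure. A compact subtree meets only finitely many edges, and $\G$ is the union of an increasing sequence of compact subtrees containing $a$.

The path from $x$ to $y$ is denoted by $[x,y]$. A connected set contains the path between any two of its points. We write $x\preceq y$ if $x\in[a,y]$, and call $x,y$ \emph{comparable} if $x\preceq y$ or $y\preceq x$. The last common point of $[a,x]$ and $[a,y]$ is $x\wedge y$. We put $S_x=\{y:y\succeq x\}$, so that $S_x\cap S_y=\emptyset$ when $x,y$ are not comparable. An \emph{arc} is a non-empty connected set any two points of which are comparable.

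Our standing assumptions are those of \cite{EHL}:
\begin{equation}\label{ass}
1<p<\infty,\qquad v\in L^p(\G),\qquad u\in L^{p'}(K)\ \text{ for all compact }K\subset\G .
\end{equation}
We may take $u,v\ge0$ and $v\neq0$. Positive constants $c,C$ depend only on $p$ and on the other exponents in the statement concerned. The relation $A\asymp B$ means $cB\le A\le CB$.

The approximation numbers are $a_n(T)=\inf\{\|T-R\|:\operatorname{rank}R<n\}$, with $a_n(T)=\infty$ if $T$ is unbounded. They tend to zero exactly when $T$ is compact. Put
\[
N(\eps)=N(\eps,T)=\#\{n:a_n(T)>\eps\}.
\]
For compact $T$, the upper and lower limits of $na_n(T)$ as $n\to\infty$ equal those of $\eps N(\eps)$ as $\eps\to0$.

\begin{theorem}[{\cite[Corollary 5.4]{EHL}}]\label{local}
If $u\in L^{p'}(\G)$ and $v\in L^p(\G)$, then $T$ is compact and (\ref{weyl}) holds.
\end{theorem}

Set
\[
d\lambda=u^{p'}dt,\qquad d\mu=v^pdt,\qquad m(x)=\mu(S_x),\qquad Hg(x)=\int_{[a,x]}g\,d\lambda ,
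\]
and write $\|\cdot\|_\lambda$, $\|\cdot\|_\mu$ for the norms of $L^p(\lambda)$, $L^p(\mu)$. The substitution $f=gu^{p'-1}$ on $\{u>0\}$ shows that each of $T$ and $H:L^p(\lambda)\to L^p(\mu)$ is obtained from the other by composition with contractions. Hence $a_n(T)=a_n(H)$.

For $F=Hg$ let $\Omega(F)$ be the open set $\{F\ne0\}$. The following facts come from the elementary theory of absolutely continuous functions, applied on each edge.
\begin{description}
\item[(F1)] $g=0$ $\lambda$-a.e.\ outside $\Omega(F)$, and $F\chi_\Omega=H(g\chi_\Omega)$ for each component $\Omega$ of $\Omega(F)$.
\item[(F2)] If $F_1(a)=0$ and $|F_1(x)-F_1(y)|\le\int_{[x,y]}|g|\,d\lambda$ for all $x,y$, then $F_1=Hg_1$ with $|g_1|\le|g|$.
\end{description}
For a relatively compact arc $I$ put $S^+(I)=\bigcup_{t\in I}S_t$ and $S^-(I)=\bigcap_{t\in I}S_t$. These sets have $\mu$-measures $\sup_Im$ and $\inf_Im$ respectively. If $g$ vanishes outside $I$, then
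\begin{equation}\label{arc}
|Hg|\le\lambda(I)^{1/p'}\|g\|_\lambda\,\chi_{S^+(I)},\qquad Hg=\int_Ig\,d\lambda\ \text{ on }S^-(I).
\end{equation}

For a countable family $x=\{x_i\}$ in $[0,\infty)$, and for $0<q<\infty$, $0<r\le\infty$, put $n_x(t)=\#\{i:x_i>t\}$ and
\[
\|x\|_{q,r}=\big\|t\,n_x(t)^{1/q}\big\|_{L^r((0,\infty),dt/t)},\qquad
\Delta_q(x)=\limsup_{t\to0}t^qn_x(t).
\]
Thus $\|\cdot\|_{q,q}$ is a multiple of the $l^q$ quasi-norm, and $\|\cdot\|_{q,\infty}$ is the weak-$l^q$ quasi-norm.

\begin{lemma}\label{transfer}
Let $0<\theta<q<s<\infty$ and $A,B>0$. Suppose that
\[
n_x(At)\le B\sum_i\min\{(y_i/t)^\theta,(y_i/t)^s\}\qquad\text{for all }t>0 .
\]
Then $\|x\|_{q,r}\le C\|y\|_{q,r}$ and $\Delta_q(x)\le C\Delta_q(y)$, where $C$ depends only on $A$, $B$ and the exponents.
\end{lemma}
\begin{proof}
Group the $y_i$ according to the intervals $(2^jt,2^{j+1}t]$. With $\gamma=\min\{q-\theta,s-q\}$ this gives
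\[
t^qn_x(At)\le C\sum_{j\in\mathbb Z}2^{-\gamma|j|}(2^jt)^qn_y(2^jt).
\]
For the first assertion take the $L^{r/q}(dt/t)$ norm; if $r<q$, use the subadditivity of its $(r/q)$-th power. If $\Delta_q(y)<\infty$, then $t^qn_y(t)$ is bounded on $(0,\infty)$, so the upper limit may be taken term by term.
\end{proof}

\section{An exact formula for $N(\eps)$.}

In this section $T$ is compact and $\eps>0$.

\begin{defn}
An \emph{$\eps$-function} is a function $F=Hg$, $g\in L^p(\lambda)$, with $\|F\|_\mu>\eps\|g\|_\lambda$. We denote by $M(\eps)$ the supremum of the sizes of families of $\eps$-functions whose sets $\Omega(F)$ are pairwise disjoint. A finite set $Z\subset\G$ is \emph{$\eps$-blocking} if no $\eps$-function vanishes at all points of $Z$.
\end{defn}

By (F1), both $\|F\|_\mu^p$ and $\|g\|^p_\lambda$ are sums over the components of $\Omega(F)$. So if $F$ is an $\eps$-function, then so is $F\chi_\Omega$ for some component $\Omega$. In the definition of $M(\eps)$ we may therefore require the sets $\Omega(F)$ to be connected.

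\begin{lemma}\label{pack}
$M(\eps)\le N(\eps)$.
\end{lemma}
\begin{proof}
Let $Hg_1,\dots,Hg_k$ be $\eps$-functions with disjoint sets $\Omega(Hg_i)$. By (F1) the $g_i$ are disjointly supported too. Hence $\|Hg\|_\mu\ge\eps'\|g\|_\lambda$ on their span, for some $\eps'>\eps$. An operator of rank less than $k$ annihilates a non-zero element of this span, and so $a_k(H)\ge\eps'$.
\end{proof}

The next proof combines compactness with the classical greedy method for piercing a family of subtrees.

\begin{lemma}\label{pierce}
There is an $\eps$-blocking set with at most $M(\eps)$ points.
\end{lemma}
\begin{proof}
By Lemma \ref{pack}, $M=M(\eps)$ is finite. If $M=0$ the empty set will do, so let $M\ge1$. Since $H^*$ is compact, there is a compact subtree $K\ni a$ with $\|H\chi_{\G\setminus K}\|=\|\chi_{\G\setminus K}H^*\|\le\eps$. By (F1), no $\eps$-function vanishes on all of $K$.

Let $\mathcal B$ be the family of closures of the connected sets $\Omega(F)$, where $F$ is an $\eps$-function. Each $E\in\mathcal B$ is closed and connected, and so has a least point $r(E)$ with respect to $\preceq$. As $E$ meets $K$, we have $r(E)\in K$.

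In a finite subfamily of $\mathcal B$, select $E$ with $r(E)$ farthest from $a$. If another member $E'$ meets $E$ at $y$, then $r(E')\preceq r(E)\preceq y$, so $r(E)\in E'$. Discard all members containing $r(E)$ and repeat. The selected sets are pairwise disjoint, so there are at most $M$ of them. Thus every finite subfamily is met by a set of at most $M$ points of $K$.

It follows that the closed sets $\{(z_1,\dots,z_M)\in K^M:\text{some }z_i\in E\}$, $E\in\mathcal B$, have the finite intersection property. Hence some $Z$ with $\#Z\le M$ meets every member of $\mathcal B$.

Suppose that an $\eps$-function $F$ vanishes on $Z$. By (F2), $(|F|-\eta)_+$ is an $\eps$-function for small $\eta>0$. One of its components gives a member of $\mathcal B$ contained in $\{|F|\ge\eta\}$. This member misses $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{linear}
If $Z$ is $\eps$-blocking, then $N(\eps)\le\#Z$.
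\end{lemma}
\begin{proof}
We use the following form of Ky Fan's minimax theorem \cite{Fan}. Let $\mathcal X$ be a compact convex subset of a Hausdorff topological vector space and $\mathcal Y$ a convex set. If $\phi:\mathcal X\times\mathcal Y\to\mathbb R$ is continuous and convex in the first variable and concave in the second, then $\min_{\mathcal X}\sup_{\mathcal Y}\phi=\sup_{\mathcal Y}\min_{\mathcal X}\phi$.

Put $Z_0=Z\cup\{a\}$. Let $\mathcal X$ be the weak$^*$ compact set of families $w=(w_z)_{z\in Z_0}$ in $L^\infty(\mu)$ with $w_z\ge0$ and $\sum_zw_z=1$. Let $\mathcal Y$ be the set of pairs $(G,\Psi)$ of non-negative functions with $\int G\,d\lambda\le1$ and $\int\Psi\,d\mu\le1$. Define
\[
d_G(x,z)=\int_{[x,z]}G^{1/p}d\lambda,\qquad
\phi(w;G,\Psi)=\sum_{z\in Z_0}\int_\G w_z(x)\,d_G(x,z)\,\Psi(x)^{1/p'}d\mu(x).
\]
Since $H$ is bounded and $\mu$ is finite, $d_G(\cdot,z)\in L^p(\mu)$. So $\phi$ is finite, and it is affine and weak$^*$ continuous in $w$. It is concave in $(G,\Psi)$ because $(\xi,\eta)\mapsto\xi^{1/p}\eta^{1/p'}$ is concave on $[0,\infty)^2$.

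Fix $(G,\Psi)$ and let $F=\min_{z\in Z_0}d_G(\cdot,z)$. This function vanishes on $Z_0$, and by (F2) it equals $Hg$ with $|g|\le G^{1/p}$. As $Z$ is $\eps$-blocking,
\[
\min_w\phi(w;G,\Psi)=\int F\Psi^{1/p'}d\mu\le\|F\|_\mu\le\eps .
\]
By the minimax theorem there is a single $w$ such that $\|\sum_zw_zd_G(\cdot,z)\|_\mu\le\eps$ for every admissible $G$.

The operator $Rg=\sum_{z\in Z}Hg(z)\,w_z$ is bounded and has rank at most $\#Z$. If $\|g\|_\lambda\le1$ and $G=|g|^p$, then, since $Hg(a)=0$,
\[
|Hg-Rg|=\Big|\sum_{z\in Z_0}w_z\,(Hg-Hg(z))\Big|\le\sum_{z\in Z_0}w_z\,d_G(\cdot,z).
\]
Hence $\|H-R\|\le\eps$.
\end{proof}

The three lemmas together give

\begin{theorem}\label{exact}
If $T$ is compact, then for every $\eps>0$
\[
N(\eps)=M(\eps)=\min\{\#Z:Z\text{ is $\eps$-blocking}\}.
\]
\end{theorem}

In \cite[Theorem 3.18]{EHL}, $N(\eps)$ is determined to within a factor of about $3$ by means of partitions of $\G$. Exact results related to Theorem \ref{exact} are known for intervals \cite{EL} and for eigenvalues on finite combinatorial trees \cite{DJM,DPT}.

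\begin{cor}\label{split}
Let $T$ be compact and let $K\ni a$ be a compact subtree, with boundary $\partial K$ in $\G$. Let $T_K$ be the operator (\ref{T}) on $K$, and let $T^K$ be the operator (\ref{T}) on $\G$ with $u$ replaced by $u\chi_{\G\setminus K}$. Then
\[
|N(\eps,T)-N(\eps,T_K)-N(\eps,T^K)|\le\#\partial K<\infty .
\]
\end{cor}
\begin{proof}
The $\eps$-functions of $T^K$ are those of $T$ which vanish on $K$. The $\eps$-functions of $T_K$ which vanish on $\partial K$ are, after extension by zero, those of $T$ with $\Omega(F)\subset K\setminus\partial K$. Let $M_0$ be the largest size of a disjoint family of this last kind.

In a family of disjoint connected sets, all but at most $\#\partial K$ members lie in $K\setminus\partial K$ or in $\G\setminus K$. By Theorem \ref{exact}, both $N(\eps,T_K)-M_0$ and $N(\eps,T)-M_0-N(\eps,T^K)$ therefore lie between $0$ and $\#\partial K$.
\end{proof}

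\section{Local properties of the cells.}

\begin{defn}
Let $h=2^k$, $k\in\mathbb Z$, and let $j\ge1$ be an integer. A connected component $Q$ of $\{x:jh<m(x)\le(j+1)h\}$ is a \emph{cell}, with \emph{size} $h_Q=h$ and \emph{range} $J_Q=(jh,(j+1)h]$. It is \emph{principal} if $j=1$. Cells of different sizes are regarded as distinct, even if they coincide as sets. We write $\cQ$ for the family of all cells and $\cP$ for the family of principal cells, and put
\[
\tau_Q=\lambda(Q)^{1/p'}h_Q^{1/p},\qquad\nu(\eps)=\#\{Q\in\cQ:\tau_Q>\eps\}.
\]
\end{defn}

The cells depend on $v$ but not on $u$.

\begin{lemma}\label{cells}
{\rm(i)} The sets $\{m>h\}$, $h>0$, are relatively compact, and $\mu\{m=0\}=0$.

{\rm(ii)} Every cell $Q$ is a relatively compact arc, with
\[
\mu(S^-(Q))\ge h_Q,\qquad\mu(S^+(Q)\setminus S^-(Q))\le h_Q .
\]
If $t$ is comparable with a point of $Q$ and $m(t)\in J_Q$, then $t\in Q$.

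{\rm(iii)} The principal cells partition $\{m>0\}$. For principal cells $P$ of a given size $h$, the sets $S^+(P)$ are disjoint and have $\mu$-measure at most $2h$.
\end{lemma}
\begin{proof}
(i) Take a compact subtree $K\ni a$ with $\mu(\G\setminus K)\le h$. If $x\notin K$, then $S_x\subset\G\setminus K$, and so $\{m>h\}\subset K$. On each edge, $\{m=0\}$ is a terminal segment, possibly empty, on which $v=0$ a.e.

(ii) If $x,y\in Q$ were not comparable, then $x\wedge y\in Q$ would satisfy
\[
m(x\wedge y)\ge m(x)+m(y)>2jh\ge(j+1)h,
\]
which is impossible. The bounds for the measures hold because $m(Q)\subset J_Q$. The last assertion holds because $m$ is monotone along arcs.

(iii) This follows from (ii), since the intervals $(2^k,2^{k+1}]$ partition $(0,\infty)$.
\end{proof}

The cells of size $h$ partition $\{m>h\}$. Since the ranges are dyadic intervals, if two cells meet, then the one of smaller size is contained in the other; we call it a \emph{descendant} of the other. Each cell is the union of one or two cells of half its size, its \emph{children}. Each non-principal cell descends from a unique principal cell. If $Q'$ is a descendant of $Q$, then
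\begin{equation}\label{decay}
\tau_{Q'}\le(h_{Q'}/h_Q)^{1/p}\,\tau_Q .
\end{equation}

\begin{lemma}\label{princ}
Let $P\in\cP$. Among $P$ and its descendants, at most $C\tau_P/\eps$ cells have $\tau_Q>\eps$, and none do if $\tau_P\le\eps$.
\end{lemma}
\begin{proof}
The second statement follows from (\ref{decay}). For $i\ge0$, the cells in question with $2^{i/p}\eps<\tau_Q\le2^{(i+1)/p}\eps$ are pairwise disjoint, again by (\ref{decay}). They lie on the arc $P$, so by Lemma \ref{cells}(ii) their ranges are disjoint subintervals of $J_P$. H\"older's inequality gives $\sum\tau_Q\le\tau_P$ for this class, which thus has at most $2^{-i/p}\tau_P/\eps$ members. Now sum over $i$.
\end{proof}

Call $t$ an \emph{$h$-neighbour} of $x$ if $t$ is comparable with $x$, $m(t)>h$ and $|m(t)-m(x)|\le h$.

\begin{lemma}\label{nbr}
An $h$-neighbour and an $h'$-neighbour of the same point $x$ are comparable. At most three cells of size $h$ contain an $h$-neighbour of $x$.
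\end{lemma}
\begin{proof}
An $h$-neighbour $t$ satisfies $m(x)\le m(t)+h<2m(t)$. So it belongs to $[a,x]\cup\{y\in S_x:m(y)>m(x)/2\}$, and any two points of this set are comparable. The interval $[m(x)-h,m(x)+h]$ meets at most three ranges of length $h$. By Lemma \ref{cells}(ii), each of these ranges accounts for at most one cell.
\end{proof}

\section{Bounds for the approximation numbers.}

We begin with a bound for the norm. It is akin to the estimates of Rochberg and Semmes \cite{RS} for nearly weakly orthonormal sequences, and the proof uses Hedberg's method \cite{Hed} of splitting a sum over scales.

\begin{lemma}\label{norm}
Let $p'\le s<\infty$. Then $\|T\|^s\le C\sum_{P\in\cP}\tau_P^s$, and $T$ is compact if this sum is finite.
\end{lemma}
\begin{proof}
Let $g\in L^p(\lambda)$. Put $b_P=\tau_P\|g\chi_P\|_\lambda$ and $1/r=1/p+1/s$, so that $1\le r<p$. The function $H(g\chi_{\{m=0\}})$ vanishes outside the $\mu$-null set $\{m=0\}$. Hence, by (\ref{arc}),
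\[
|Hg|\le\Phi:=\sum_{P\in\cP}b_Ph_P^{-1/p}\chi_{S^+(P)}\qquad\mu\text{-a.e.}
\]
By H\"older's inequality, $(\sum b_P^r)^{1/r}\le(\sum\tau_P^s)^{1/s}\|g\|_\lambda$. It therefore suffices to show that $\|\Phi\|_\mu\le C$ when $\sum b_P^r=1$.

Let $G=\sum_Pb_P^rh_P^{-1}\chi_{S^+(P)}$. By Lemma \ref{cells}(iii), $\int G\,d\mu\le2$, and a point $x$ lies in $S^+(P)$ for at most one $P$ of each size $h$. For that $P$ we have $b_P\le\min\{1,(hG(x))^{1/r}\}$. Consequently
\[
\Phi(x)\le\sum_{k\in\mathbb Z}2^{-k/p}\min\{1,(2^kG(x))^{1/r}\}\le CG(x)^{1/p},
\]
and the bound follows.

Suppose the sum is finite, and apply the bound with $u\chi_{\G\setminus K}$ in place of $u$. By dominated convergence, $\|T^K\|\to0$ as the compact subtrees $K$ increase to $\G$. Each $T-T^K$ is compact by Theorem \ref{local}, and so $T$ is compact.
\end{proof}

For the upper bound we subdivide the principal cells adaptively, in the manner of Birman and Solomyak \cite{BS}.

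\begin{theorem}\label{upper}
Let $p'\le s<\infty$. For every $\eps>0$,
\[
N(2\eps)\le3\nu(\eps)+C\sum_{P\in\cP,\ \tau_P\le\eps}(\tau_P/\eps)^s .
\]
\end{theorem}
\begin{proof}
We may assume that the right-hand side is finite. Then $T$ is compact by Lemma \ref{norm}. Call a cell \emph{large} if $\tau_Q>\eps$, and \emph{terminal} if it is not large but is a child of a large cell. There are finitely many large cells, so by (\ref{decay}) the terminal cells partition the union of the large principal cells. Let $Y$ be the set of end-points of the children of large cells. Then $\#Y\le3\nu(\eps)$.

Let $F=Hg$ be a $2\eps$-function for which $\Omega=\Omega(F)$ is connected and misses $Y$. Then $\Omega$ meets at most one terminal cell. Indeed, suppose that $t,t'\in\Omega$ lie in different terminal cells $Q,Q'$. The point $t\wedge t'$ lies outside one of them, say $Q$. The path $[t\wedge t',t]\subset\Omega$ then contains an end-point of $Q$, which is impossible.

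If $\Omega$ meets a terminal cell $Q$, put $g_1=g\chi_Q$; otherwise put $g_1=0$. In the first case $F$ vanishes at both ends of $Q$, so $\int_Qg\,d\lambda=0$. By (\ref{arc}), $Hg_1$ vanishes outside $S^+(Q)\setminus S^-(Q)$, and Lemma \ref{cells}(ii) gives
\[
\|Hg_1\|_\mu\le\tau_Q\|g\|_\lambda\le\eps\|g\|_\lambda .
\]
Let $E$ be the intersection of $\Omega$ with the union of the principal cells which are not large. By (F1), $F=Hg_1+H(g\chi_E)$ $\mu$-a.e. Hence $\|H(g\chi_E)\|_\mu>\eps\|g\|_\lambda$. Lemma \ref{norm}, with $u\chi_E$ in place of $u$, now yields
\begin{equation}\label{charge}
\eps^s\le C\sum_{P\in\cP,\ \tau_P\le\eps}\lambda(P\cap\Omega)^{s/p'}h_P^{s/p}.
\end{equation}

By Theorem \ref{exact} there is a family of $N(2\eps)$ disjoint connected sets $\Omega(F)$, each $F$ being a $2\eps$-function. At most $3\nu(\eps)$ of them meet $Y$. Sum (\ref{charge}) over the others. Since $s\ge p'$, we have $\sum_\Omega\lambda(P\cap\Omega)^{s/p'}\le\lambda(P)^{s/p'}$, and the theorem follows.
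\end{proof}

We turn to the lower bound. Say that a cell $Q$ is \emph{attached} to a point $x$ if some $t\in Q$ is comparable with $x$ and satisfies $|m(t)-m(x)|\le h_Q/2$. Such a $t$ is an $h_Q$-neighbour of $x$.

\begin{lemma}\label{attach}
Let $T$ be compact and $\eps>0$. There is a set $X$ with $\#X\le4N(\eps)$ such that every cell with $\tau_Q>5\eps$ is attached to a point of $X$.
\end{lemma}
\begin{proof}
Taking $g=\chi_Q$ in (\ref{arc}) shows that $\tau_Q\le\|T\|$ for every cell. So if $N(\eps)=0$ we can take $X=\emptyset$.

Otherwise let $Z$ be $\eps$-blocking with $\#Z=N(\eps)$, and put
\[
K=\bigcup_{z\in Z}[a,z],\qquad Z^*=\{a\}\cup\{z\wedge z':z,z'\in Z\}.
\]
Adding a point to $Z$ adds at most two points to $Z^*$, so $\#Z^*\le2N(\eps)$. The set $Z^*$ contains $Z$ and all the branch points of $K$. Hence the components of $K\setminus Z^*$ are $\#Z^*-1$ arcs $E$, and a path $[a,z]$ with $z\in Z$ either contains such an arc or misses it. In each $E$ choose a point $w_E$ dividing it into two halves of equal $\lambda$-measure. Let $X$ consist of $Z^*$ and the points $w_E$.

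Let $Q$ be a cell of size $h$ attached to no point of $X$; in particular $Q\cap X=\emptyset$. The function $H\chi_{Q\setminus K}$ vanishes on $Z$ and equals $\lambda(Q\setminus K)$ on $S^-(Q)$. Since $Z$ is $\eps$-blocking,
\begin{equation}\label{off}
\lambda(Q\setminus K)^{1/p'}h^{1/p}\le\eps .
\end{equation}

Now let $I=Q\cap K$, and suppose that $\ell=\lambda(I)>0$. The set $I$ is connected and misses $X$, so it lies in one half of some $E$. Let $E'$ be the other half and $w=w_E$. Then $\lambda(E')\ge\ell$. The function
\[
g=\chi_I-\frac{\ell}{\lambda(E')}\chi_{E'}
\]
satisfies $\|g\|_\lambda^p\le2\ell$. Also $Hg$ vanishes on $Z$, because $\int_Eg\,d\lambda=0$.

If $I$ precedes $w$, then $Hg=\ell$ on $S^-(I)\setminus S_w$, a set of measure $\inf_Im-m(w)$. If $I$ follows $w$, then $Hg=-\ell$ on $S_w\setminus S^+(I)$, a set of measure $m(w)-\sup_Im$. In either case the measure is at least $h/2$, since $Q$ is not attached to $w$. Thus $\ell(h/2)^{1/p}\le\eps(2\ell)^{1/p}$, and so $\ell^{1/p'}h^{1/p}\le4\eps$. Together with (\ref{off}) this gives $\tau_Q\le5\eps$.
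\end{proof}

Cells of many different sizes may be attached to the same point. We show that this forces the presence of cells with much larger $\tau_Q$.

\begin{theorem}\label{lower}
Let $T$ be compact and $\theta>0$. For every $\eps>0$,
\[
\nu(5\eps)\le C\sum_{n:\ a_n(T)>\eps}(a_n(T)/\eps)^\theta .
\]
\end{theorem}
\begin{proof}
Choose an integer $L\ge3$ such that $\rho=2^{(L-2)/p}$ satisfies $\rho^\theta\ge3$. We claim that
\begin{equation}\label{good}
\nu(5\eps)\le12L\,N(\eps)+3\nu(5\rho\eps).
\end{equation}
Take any finite family of cells with $\tau_Q>5\eps$. Assign each of them to a point $x\in X$ to which it is attached, where $X$ is given by Lemma \ref{attach}. For each $x$ that is used, let $Q_x$ be a cell of least size $h_x$ assigned to it. By Lemma \ref{nbr}, at most $3L$ of the cells assigned to $x$ have size less than $2^Lh_x$. This accounts for at most $12L\,N(\eps)$ cells in all.

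Let $Q$ be one of the remaining cells, assigned to $x$ and of size $h\ge2^Lh_x$. Let $t\in Q$ and $t'\in Q_x$ be points as in the definition of attachment. They are comparable by Lemma \ref{nbr}, and
\[
|m(t)-m(t')|\le h/2+h_x/2<3h/4 .
\]
As $m(t)>h$, we get $m(t')>h/4$. So $t'$ lies in a cell $\widetilde Q$ of size $h/4$. The cell $Q_x$ is a descendant of $\widetilde Q$, and (\ref{decay}) gives $\tau_{\widetilde Q}\ge\rho\,\tau_{Q_x}>5\rho\eps$.

We check that $t$ is an $h$-neighbour of every $y\in\widetilde Q$. First, $|m(t')-m(y)|<h/4$, so $|m(t)-m(y)|<h$. Secondly, suppose that $t$ and $y$ are not comparable. The point $t'$ is comparable with both, and so precedes both. Then $m(t)\le m(t')-m(y)<h/4$, which is false.

Since $\widetilde Q$ determines $h$, Lemma \ref{nbr} shows that the map $Q\mapsto\widetilde Q$ is at most three-to-one. This proves (\ref{good}).

Finally, $\nu(t)=0$ for $t\ge\|T\|$, so iteration of (\ref{good}) gives
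\[
\nu(5\eps)\le12L\sum_{j\ge0}3^jN(\rho^j\eps)
=12L\sum_n\ \sum_{j\ge0:\ \rho^j\eps<a_n(T)}3^j
\le18L\sum_{a_n(T)>\eps}(a_n(T)/\eps)^\theta .
\]
\end{proof}

\section{The main results.}

Throughout this section only (\ref{ass}) is assumed, and $\delta$ runs through the integer powers of $2$. Every cell then lies either in $\{m\le\delta\}$ or in $\{m>\delta\}$. Put
\[
\nu_\delta(\eps)=\#\{Q\in\cQ:Q\subset\{m\le\delta\},\ \tau_Q>\eps\}.
\]
This decreases as $\delta$ decreases. The number $D\in[0,\infty]$ of (\ref{D}) satisfies
\begin{equation}\label{D2}
D=\lim_{\delta\to0}\ \sup_{\eps>0}\eps\nu_\delta(\eps)=\lim_{\delta\to0}\ \limsup_{\eps\to0}\eps\nu_\delta(\eps).
\end{equation}
To see the second equality, suppose that $\eps\nu_\delta(\eps)\le\eta$ for $\eps\le\eps_0$. Only finitely many cells are counted by $\nu_\delta(\eps_0)$, and none of them lies in $\{m\le\delta'\}$ if $\delta'$ is small. For such $\delta'$ we have $\eps\nu_{\delta'}(\eps)\le\eta$ for all $\eps>0$.

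\begin{theorem}\label{main}
Let $W=\alpha_p\int_\G|uv|\,dt\in[0,\infty]$. There are positive constants $c_p,C_p$, depending only on $p$, such that
\begin{equation}\label{mainineq}
W\le\liminf_{n\to\infty}na_n(T),\qquad
W+c_pD\le\limsup_{n\to\infty}na_n(T)\le W+C_pD .
\end{equation}
If $D<\infty$, then $T$ is compact and $W<\infty$. Consequently:

{\rm(i)} $a_n(T)=O(1/n)$ if and only if $D<\infty$;

{\rm(ii)} $\displaystyle\lim_{n\to\infty}na_n(T)=\alpha_p\int_\G|uv|\,dt<\infty$ if and only if $D=0$;

{\rm(iii)} if $uv\notin L^1(\G)$, then both sides of (\ref{weyl}) are infinite.
\end{theorem}
\begin{proof}
For small $\delta$, the closure $K=K_\delta$ of $\{m>\delta\}$ is a compact subtree containing $a$. It differs from $\{m>\delta\}$ by a finite set. The operator $T^K$ has the same cells as $T$. Its numbers $\tau_Q$ are those of $T$ when $Q\subset\{m\le\delta\}$, and are zero otherwise. Thus the function $\nu$ belonging to $T^K$ is $\nu_\delta$.

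If $D<\infty$, then for small $\delta$ the numbers $\tau_Q$ of $T^K$ lie in weak-$l^1$, and hence in $l^{p'}$. So $T^K$ is compact by Lemma \ref{norm}. Since $T-T^K$ is compact by Theorem \ref{local}, $T$ is compact. It follows that if $T$ is not compact, then $D=\infty$. In that case also $na_n(T)\to\infty$, and (\ref{mainineq}) holds.

Now let $T$ be compact, and put $W_\delta=\alpha_p\int_{K}uv\,dt<\infty$. By Theorem \ref{local} on the tree $K$, $\eps N(\eps,T_K)\to W_\delta$. Corollary \ref{split} gives
\begin{equation}\label{sum}
\eps N(\eps,T)=W_\delta+\eps N(\eps,T^K)+o(1)\qquad(\eps\to0).
\end{equation}
Apply Theorems \ref{upper} and \ref{lower} to $T^K$, with $s=p'$ and $\theta=1/2$. Each gives an inequality of the form required in Lemma \ref{transfer}, with $q=1$. Hence
\begin{equation}\label{tail}
c_p\limsup_{\eps\to0}\eps\nu_\delta(\eps)\le\limsup_{\eps\to0}\eps N(\eps,T^K)\le C_p\limsup_{\eps\to0}\eps\nu_\delta(\eps).
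\end{equation}
As $\delta\to0$, $W_\delta$ increases to $W$, because $v=0$ a.e.\ on $\{m=0\}$. So (\ref{mainineq}) follows from (\ref{D2}), (\ref{sum}) and (\ref{tail}).

If $D<\infty$, then (\ref{sum}) and (\ref{tail}), for one small $\delta$, show that $\limsup na_n(T)<\infty$. Hence $W<\infty$. Statements (i)--(iii) are now immediate.
\end{proof}

\begin{theorem}\label{lorentz}
For $0<q<\infty$ and $0<r\le\infty$,
\[
\|\{a_n(T)\}\|_{q,r}\asymp\|\{\tau_Q\}_{Q\in\cQ}\|_{q,r}.
\]
If $q>1$, the principal cells suffice:
\[
\|\{a_n(T)\}\|_{q,r}\asymp\|\{\tau_P\}_{P\in\cP}\|_{q,r}.
\]
The constants depend only on $p$, $q$ and $r$.
\end{theorem}
\begin{proof}
Take $\theta=q/2$ and $s=\max\{p',2q\}$. If either side of the first relation is finite, then $T$ is compact; for the right-hand side this follows from Lemma \ref{norm}. The relation is then a consequence of Theorems \ref{upper} and \ref{lower} and Lemma \ref{transfer}.

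By Lemma \ref{princ}, $\nu(\eps)\le C\sum_{P\in\cP,\,\tau_P>\eps}\tau_P/\eps$. If $q>1$, Lemma \ref{transfer} with $\theta=1$ bounds the quasi-norm over $\cQ$ by that over $\cP$. The reverse bound is trivial.
\end{proof}

For $p=2$ this characterizes membership of $T$ in each Schatten class $\mathcal S_q$, $0<q<\infty$. We next derive some simple sufficient conditions for (\ref{weyl}). Recall that $U(x)=\lambda([a,x])$.

\begin{cor}\label{suff}
If $\sum_{P\in\cP}\tau_P<\infty$, then (\ref{weyl}) holds with a finite limit. Moreover, let $\mathcal A$ be a countable family of arcs which covers $\{U>0\}$ up to a $\mu$-null set. Then
\begin{equation}\label{chain}
\sum_{P\in\cP}\tau_P\le C\int_\G\Big(\frac Um\Big)^{1/p'}d\mu\le Cp\sum_{I\in\mathcal A}\big(\sup_IU\big)^{1/p'}\mu(I)^{1/p}.
\end{equation}
\end{cor}
\begin{proof}
By Lemma \ref{princ}, $\eps\nu_\delta(\eps)\le C\sum_{P\subset\{m\le\delta\}}\tau_P$. So $D=0$ if $\sum\tau_P<\infty$.

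By Lemma \ref{cells}(ii), $\tau_P\le\int_{S^-(P)}(\lambda(P)/h_P)^{1/p'}d\mu$. If $x\in S^-(P)$, then $\lambda(P)\le U(x)$ and $h_P\ge m(x)/2$. For given $x$ there is at most one such $P$ of each size. Summing a geometric series under the integral sign gives the first inequality in (\ref{chain}).

On an arc $I$ we have $m(x)\ge\mu(I\cap S_x)$, and therefore
\[
\int_Im^{-1/p'}d\mu\le\int_0^{\mu(I)}y^{-1/p'}dy=p\,\mu(I)^{1/p}.
\]
This gives the second inequality.
\end{proof}

\begin{example}\label{binary}\rm
Let $\G$ be the binary tree, with $2^n$ edges in generation $n\ge1$. Fix $0<\gamma<1$ and $0<\beta<1/2$, and suppose that the edges $e$ of generation $n$ satisfy
\[
\lambda(e)\asymp\gamma^n,\qquad\mu(e)\asymp\beta^n .
\]
The weights are otherwise arbitrary, and in this example constants may depend on them. Put $\kappa=\gamma^{1/p'}\beta^{1/p}$. Then \emph{(\ref{weyl}) holds with a finite limit if and only if $\kappa<1/2$.}

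Indeed, $m\asymp\beta^n$ on generation $n$. So each edge meets a bounded number of principal cells, and each principal cell meets a bounded number of edges. It follows that $\sum\tau_P\le C\sum_n(2\kappa)^n$, which is finite if $\kappa<1/2$. It also follows that, for each $\delta$, $\nu_\delta(c\kappa^n)\ge c2^n$ for all large $n$. Hence $D>0$ if $\kappa\ge1/2$, even when $uv=0$.

Now let $1/2\le\gamma<1$ and $2^{-p}\le\beta<2^{-p}\gamma^{1-p}$. Then $\kappa<1/2$, so (\ref{weyl}) holds. However, $u\notin L^{p'}(\G)$, and the integral in (\ref{chain}) diverges like $\sum2^n\beta^{n/p}$. By Remark \ref{compare}(i) below, (\ref{ehl}) fails as well.
\end{example}

\begin{example}\label{line}\rm
Let $\G=[0,\infty)$ and $a=0$, and let numbers $\sigma_k>0$ and integers $d_k\ge0$ be given for $k\ge1$. Divide $[k-1,k]$ into $2^{d_k+1}$ equal intervals. On each odd-numbered one let $v=0$, and let $u$ be the constant which gives it $\lambda$-measure $2^{-d_k}(2^{k/p}\sigma_k)^{p'}$. On each even-numbered one let $u=0$, and let $v$ be the constant which gives it $\mu$-measure $2^{-k-d_k}$.

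Then $uv=0$. The principal cells are the intervals $P_k=[k-1,k)$, and $\tau_{P_k}=\sigma_k$. Each $P_k$ contains $2^{d_k}$ cells of size $2^{-k-d_k}$, all with $\tau_Q=2^{-d_k}\sigma_k$.

(a) Let $\sigma_k=o(1/k)$ and take all $d_k=0$. The non-zero $\tau_Q$ are the numbers $2^{-j/p}\sigma_k$, $j\ge0$. By dominated convergence, $\eps\nu(\eps)=\sum_{j\ge0}\eps\,n_\sigma(2^{j/p}\eps)\to0$. Hence $D=0$ and (\ref{weyl}) holds.

(b) Let $\sum\sigma_k=\infty$. Split the indices into consecutive finite blocks $\Lambda_i$ with $\sum_{k\in\Lambda_i}\sigma_k\ge i$. Take $0<\eps_i<\min_{k\in\Lambda_i}\sigma_k$, and for $k\in\Lambda_i$ choose $d_k$ with $\eps_i<2^{-d_k}\sigma_k\le2\eps_i$. For each $\delta$ we then have $\eps_i\nu_\delta(\eps_i)\ge i/2$ for all large $i$. Hence $D=\infty$ and (\ref{weyl}) fails.
\end{example}

\begin{remark}\label{compare}\rm
{\bf(i)} Corollary \ref{suff} contains the asymptotic formula of \cite[Theorem 6.4]{EHL}. A subtree $Z_{k,i}$ with $B_{k,i}$ ends other than its root is the union of $B_{k,i}$ disjoint arcs $I$, on which $U^{1/p'}\le2^{(k+1)/p}$. By H\"older's inequality, $\sum_I\mu(I)^{1/p}\le B_{k,i}^{1/p'}\mu(Z_{k,i})^{1/p}$. So (\ref{ehl}) makes the last sum in (\ref{chain}) finite.

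Here $B_{k,i}$ is understood to count leaves of $\G$ and ends at infinity too. The topological boundary alone would not do. In Example \ref{binary}, take $\lambda(e)=c\gamma^n$ with $\sup U$ not of the form $2^{kp'/p}$, and take $uv=0$ and $\kappa\ge1/2$. Then (\ref{ehl}) would hold under that reading, although (\ref{weyl}) fails.

{\bf(ii)} For $p=2$ and $u=1$, finiteness of the last sum in (\ref{chain}) for a partition of $\G$ into segments is the condition of Naimark and Solomyak \cite[Theorem 4.1]{NS2}. Corollary \ref{suff} extends it to all $p$ and $u$.

{\bf(iii)} Example \ref{line}(b) shows that $\sum\tau_P<\infty$ is the weakest condition on the principal numbers alone which guarantees (\ref{weyl}). Both parts of that example apply to $\sigma_k=1/(k\log(k+1))$. So this condition is not necessary, and the non-principal cells cannot be omitted from Theorem \ref{main}. For $p=2$ on the half-line, the corresponding limitation of the usual dyadic sequence is known; see \cite{NS1,S2}.
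\end{remark}

\end{document}
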